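# Sample-Optimal Learning of Walk-Summable Gaussian Graphical Models in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial time procedure that recovers the graph of any walk-summable Gaussian graphical model from $O(\kappa^{-2}\log p)$ samples, where $p$ is the dimension and $\kappa$ is the smallest magnitude of a nonzero partial correlation. This matches the information-theoretic lower bound and involves neither the degree $d$ nor the condition number. The class contains all attractive models, and hence all Gaussian free fields. The best earlier polynomial time bounds were $O(d\kappa^{-4}\log p)$ and, for attractive models, $O(d\kappa^{-2}\log(1/\kappa)\log p)$, where $d$ can be of order $\kappa^{-2}$. When $d\kappa\to0$ and $d=p^{o(1)}$, we show that the exact threshold is $(2+\sqrt2)^2\kappa^{-2}\log p$, and we attain it in polynomial time. The method projects an estimating equation onto directions that cancel the current nuisance parameters and involve at most two new coordinates. It also yields the minimax rate for sparse regression with walk-summable designs, and confidence intervals for precision matrix entries without eigenvalue conditions.

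## 1 Introduction

Suppose that the rows of an $n\times p$ matrix $\mathbf X$ are independent copies of $X\sim N(0,\Sigma)$, and let $\Omega=\Sigma^{-1}$. The conditional independence graph of $X$ has edge set $E=\{\{i,j\}:i\ne j,\ \Omega_{ij}\neq0\}$. Let $d\ge1$ be an upper bound on its degree. The model is *$\kappa$-nondegenerate*, for $\kappa\in(0,1)$, if
$$
|\Omega_{ij}|\ \ge\ \kappa\sqrt{\Omega_{ii}\Omega_{jj}}\qquad\text{for all }\{i,j\}\in E. \tag{1.1}
$$
Recovering $E$ under (1.1) requires at least of order $\kappa^{-2}\log p$ samples (Wang, Wainwright and Ramchandran, 2010). Condition (1.1) puts no limit on the condition number of $\Sigma$, whereas the guarantees for the usual convex estimators deteriorate when the variables are strongly correlated.

A widely used family in which strong correlations occur is that of *walk-summable* models (Malioutov, Johnson and Willsky, 2006). These are the models for which $\Omega$ remains positive definite after each off-diagonal entry is replaced by $-|\Omega_{ij}|$. Kelner, Koehler, Meka and Moitra (2020) gave polynomial time algorithms for this family that need no bound on the condition number. Their sample sizes exceed the lower bound by a factor of $d$ or more. They reached the lower bound only for the subfamily of attractive models, by a search taking time $O(p^{d+1})$.

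Is this loss the price of polynomial running time? We show that it is not. The following examples indicate the scope of the question.

### 1.1 Examples

**Attractive Models and Gaussian Free Fields.** A model is attractive, or totally positive, if $\Omega_{ij}\le0$ for all $i\ne j$. Such models are walk-summable by definition. They include the Gaussian free field on any weighted graph, for which $\Omega$ is a nonsingular principal submatrix of the Laplacian. Even on a path, the ratio of the marginal to the conditional variance of a coordinate can be of order $p$.

**Signed Models.** Positive definite, diagonally dominant precision matrices are walk-summable, whatever the signs of their entries. So is every model whose graph is a forest.

**Approximately Walk-Summable Models.** A matrix has *factor width at most two* if it is a finite sum $\sum_e b_eb_e^T$ in which each vector $b_e$ has at most two nonzero entries (Boman, Chen, Parekh and Toledo, 2005). Let $\mathcal W$ be the set of positive definite matrices of this form. For $K\ge 1$, we call $\Omega$ *$K$-walk-summable* if
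$$
L\preceq\Omega\preceq KL\qquad\text{for some }L\in\mathcal W. \tag{1.2}
$$
Walk-summable matrices satisfy (1.2) with $K=1$ (Lemma A.1). A matrix that has condition number $K$ after some diagonal rescaling satisfies (1.2) with a diagonal $L$.

**Sparse Regression.** Let $Y=X^T\beta^*+\varepsilon$, where $\beta^*$ has at most $s$ nonzero entries and the precision matrix of $X$ satisfies (1.2). For instance, $X$ may be a random walk or a free field on a lattice. The restricted eigenvalues of the standardized design can then be arbitrarily small.

### 1.2 Related Methods

The analyses of neighborhood selection (Meinshausen and Bühlmann, 2006), the graphical Lasso (Ravikumar et al., 2011) and CLIME (Cai, Liu and Luo, 2011) use incoherence, eigenvalue or norm conditions. Anandkumar et al. (2012) treat walk-summable models under further assumptions. Misra, Vuffray and Lokhov (2020) assume only (1.1), and use $O(d\kappa^{-2}\log p)$ samples and time $p^{O(d)}$. See Shen et al. (2026) for a recent discussion of the computational question for general models.

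The closest work is Kelner et al. (2020). The table compares their results with ours, up to absolute constants. The degree can be of order $\kappa^{-2}$, as a star shows, so their walk-summable bound can be as large as $\kappa^{-6}\log p$.

| Problem | Kelner et al. (2020), polynomial time | This paper, polynomial time |
|---|---|---|
| Attractive graph, sample size | $d\kappa^{-2}\log(1/\kappa)\log p$ | $\kappa^{-2}\log p$ |
| Walk-summable graph, sample size | $d\kappa^{-4}\log p$ | $\kappa^{-2}\log p$ |
| Regression, prediction error | $\sigma^2\sqrt{s\log p/n}$, if $(X,Y)$ is jointly walk-summable | $\sigma^2s\log p/n$, if $X$ is walk-summable |

For arbitrary designs, there is complexity-theoretic evidence that efficient sparse estimators cannot attain the rate $\sigma^2s\log p/n$ (Zhang, Wainwright and Jordan, 2014). Kelner, Koehler, Meka and Rohatgi (2021, 2023) handle ill-conditioned designs that have small treewidth or few outlying eigenvalues. Walk-summable designs need not have either property. Their idea of representing sparse predictors in an enlarged dictionary is related to our use of pairs.

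Our search is a forward-backward procedure, of the kind analyzed under restricted eigenvalue conditions by Zhang (2011) and by Johnson, Jalali and Ravikumar (2012). Comparing the gain from a small move with the gain from a large one follows Das and Kempe (2011). Kelner et al. (2020) show that the corresponding approximate supermodularity, for single variables, fails in walk-summable models.

In Sections 3.3 and 3.4 we take the projection device from Neykov, Ning, Liu and Liu (2015). They multiply an estimating equation by a sparse direction that nearly annihilates the nuisance columns of its Jacobian, so that nuisance errors enter only at second order. Related corrections appear in Zhang and Zhang (2014), Ren et al. (2015) and Janková and van de Geer (2015).

### 1.3 Contributions

The first contribution is a pair of deterministic inequalities. One shows that a projected equation with at most two new coordinates detects a fixed share of any omitted sparse signal. The other limits the number of irrelevant variables that can survive deletion. Together they replace the restricted eigenvalue condition.

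The second contribution is the optimal sample size for graph recovery. We prove that $O(\kappa^{-2}\log(p/\delta))$ samples and $O(np^3)$ arithmetic operations suffice for error probability $\delta$. The procedure needs no knowledge of $d$, $\kappa$ or the scales of the variables. The same argument gives the minimax regression rate.

The third contribution is a second projection step, which estimates each entry of $\Omega$ with a second-order remainder that is free of the condition number. It gives confidence intervals and, for small degrees, the exact constant in the recovery threshold.

### 1.4 Organization of the Paper

Section 2 describes the search and its deterministic theory. Section 3 applies this theory to regression, graph recovery and inference. Section 4 discusses limitations. All proofs are in the appendices.

### 1.5 Notation

We write $\Sigma_n=\mathbf X^T\mathbf X/n$, $\langle y,z\rangle_n=y^Tz/n$, $\|y\|_n^2=\langle y,y\rangle_n$ and $\|u\|_\Sigma^2=u^T\Sigma u$. For a set $S$ of indices, $\mathbf X_S$ is the corresponding submatrix of columns and $P_S$ is the orthogonal projection onto their span. We put $H^S=((\Sigma_n)_{SS})^{-1}$ when the inverse exists. The $j$th column of $\Omega$ is $\Omega_{*j}$, and $e_j$ is the $j$th unit vector. The symbol $\preceq$ denotes the semidefinite order, and $\triangle$ the symmetric difference.

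Throughout, $p\ge3$, $0<\delta\le1/4$ and $\ell=\log(p/\delta)$. The letter $C$ and the notation $O(\cdot)$ involve absolute constants only.

## 2 Projected Estimating Equations

Consider a response vector $\mathbf Y\in\mathbb R^n$ and the estimating equation
$$
t(\beta)=n^{-1}\mathbf X^T(\mathbf X\beta-\mathbf Y),
$$
whose Jacobian is $\Sigma_n$. The drop in the residual sum of squares that drives our search can be written in terms of a projected equation resembling that of Neykov et al. (2015). They choose a direction $v$ for which the nuisance coordinates of $\Sigma_nv$ are small in the maximum norm. The usefulness of that tolerance depends on the conditioning of $\Sigma$. We instead require exact cancellation on a working set $S$, and let the working set change.

For a set $B$ disjoint from $S$, let
$$
\mathcal V(B\mid S)=\{v:\ \operatorname{supp}(v)\subseteq S\cup B,\ \ (\Sigma_nv)_S=0,\ \ v^T\Sigma_nv\le1\}.
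$$
If $v\in\mathcal V(B\mid S)$, the projected equation $v^Tt(\beta)$ equals $-\langle\mathbf Xv,\mathbf Y\rangle_n$ for every $\beta$ supported on $S$. As $v$ varies, $\mathbf Xv$ runs over the $\|\cdot\|_n$-unit ball of the range of $P_{S\cup B}-P_S$. Writing $R(S)=\|(I-P_S)\mathbf Y\|_n^2$, we therefore have
$$
Q(B\mid S):=\max_{v\in\mathcal V(B\mid S)}\{v^Tt(\beta)\}^2=\|(P_{S\cup B}-P_S)\mathbf Y\|_n^2=R(S)-R(S\cup B). \tag{2.1}
$$

**Pair Search.** Given $\lambda>0$, start from $S=\emptyset$ and repeat the following, breaking ties by index.

1. If some $j\in S$ has $Q(\{j\}\mid S\setminus\{j\})\le\lambda R(S)$, delete one such $j$ and return to step 1.
2. Otherwise find a set $B$, disjoint from $S$ and with $|B|\le2$, that maximizes $Q(B\mid S)$. If $Q(B\mid S)>3\lambda R(S)$, add $B$ to $S$ and return to step 1.
3. Otherwise stop. Output $\hat S=S$ and the least squares estimator $\hat\beta$ supported on $\hat S$.

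We call each deletion or addition a *move*. Forming the Gram matrix costs $O(np^2)$ operations. We maintain $H^S$, the coefficients of the remaining columns and of $\mathbf Y$ on $\mathbf X_S$, and the Gram matrix of their residuals. Each value of $Q$ in steps 1 and 2 then costs $O(1)$, and each move costs $O(p^2)$ by rank-one updates.

### 2.1 A General Theoretical Framework

In this section $\mathbf X$ and $\mathbf Y=\mathbf X\beta^*+\varepsilon$ are fixed. Let $S^*=\operatorname{supp}(\beta^*)$ and $s\ge\max(|S^*|,1)$.

#### 2.1.1 Motivation and Informal Description

Single variables may reveal almost nothing. Let $Z_1,Z_2$ be independent standard normal variables, and put $X_1=Z_1$ and $X_2=Z_1+\eta Z_2$. The signal $Z_2$ lies in the span of $X_1$ and $X_2$, yet neither variable alone explains more than $\eta^2$ of its variance.

In a walk-summable design, no cancellation of higher order can hide the signal. Let $T$ be the set of omitted variables, and let $\Gamma$ be their covariance conditional on the working set. Then $\Gamma^{-1}=\sum_eb_eb_e^T$, where each $b_e$ has at most two nonzero entries. The statistic for all of $T$ is therefore a weighted sum of squared projected equations in at most two new coordinates. The weights $b_e^T\Gamma b_e$ add up to $\operatorname{tr}(\Gamma\Gamma^{-1})=|T|$, whatever the eigenvalues of $\Gamma$ are. For graph Laplacians this trace identity is the theorem of Foster (1949) on effective resistances.

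When the search stops, the omitted signal is thus at most of order $\lambda\sigma^2|T|$. The deletion rule keeps the number of false selections at $O(|T|)$. Hence the noise can conceal a signal of order only $\sigma^2|T|\log p/n$. The omitted signal is also at least proportional to $|T|$. This common factor cancels, which is why the degree does not multiply $\kappa^{-2}$ in the sample size.

#### 2.1.2 Main Results

**Assumption 2.1 (Restricted Walk-Summability).** There are $m,M\ge1$ such that, for every nonempty $A$ with $|A|\le m$, the matrix $H^A$ exists and is $M$-walk-summable.

This assumption is invariant under rescaling of the columns, and it allows columns that are nearly collinear. The next two results hold for every response vector.

**Proposition 2.2 (Pairs Suffice).** Let Assumption 2.1 hold. If $S$ and $T\ne\emptyset$ are disjoint and $|S\cup T|\le m$, then
$$
Q(T\mid S)\le M|T|\max_{B\subseteq T,\ |B|\le2}Q(B\mid S).
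$$

**Proposition 2.3 (Few False Selections).** Let Assumption 2.1 hold, and let $A=S\cup S'$ satisfy $|A|\le m$. Suppose that $Q(\{j\}\mid S\setminus\{j\})\ge\mu>0$ for all $j\in S\setminus S'$. Then
$$
|S\setminus S'|\le2M|S'\setminus S|+\frac{4M}{\mu}\big\{[R(S)-R(A)]+[R(S')-R(A)]\big\}.
$$

To analyze the search we also need conditions on the noise and on $\lambda$.

**Assumption 2.4 (Noise).** There are $\sigma,\nu>0$ such that, whenever $A=S\cup S^*$ has at most $m$ elements,
$$
\sigma^2/2\le R(A)\le2\sigma^2, \tag{2.2}
$$
$$
\|(P_A-P_{S^*})\varepsilon\|_n^2\le\nu\sigma^2|A\setminus S^*|,\qquad
\|(P_A-P_S)\varepsilon\|_n^2\le\nu\sigma^2|S\triangle S^*|. \tag{2.3}
$$

The bounds in (2.3) scale with the number of selection errors, not with the size of the model. For Gaussian noise they hold with $\nu$ of order $\ell/n$.

**Assumption 2.5 (Scaling).** $\ \max\{16M\nu,\ 10M/m\}\le\lambda\le1/(6Ms)$.

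**Theorem 2.6 (Estimation and Selection).** Let Assumptions 2.1, 2.4 and 2.5 hold, and put $R_1=\min_{|B|\le2}R(B)$.

(a) Pair search stops after at most $11+4\lambda^{-1}\log(2R_1/\sigma^2)$ moves, and $|\hat S\cup S^*|\le\min(m,29M^2s)$.

(b) We have $\|\mathbf X(\hat\beta-\beta^*)\|_n^2\le28M\lambda s\sigma^2$.

(c) Suppose that $\beta_j^{*2}>56M^2\lambda\sigma^2H^A_{jj}$ for all $j\in S^*$ and all $A\supseteq S^*$ with $|A|\le m$. Then $\hat S=S^*$.

The proofs are in Appendix A.

## 3 Implications of the General Theoretical Framework

We return to independent Gaussian rows. For a $K$-walk-summable $\Omega$ we use
$$
\lambda=C_0K\ell/n,\qquad C_0=20480. \tag{3.1}
$$
For walk-summable models $K=1$, so $\lambda$ depends only on $n$, $p$ and $\delta$.

### 3.1 Linear Model

Let $\mathbf Y=\mathbf X\beta^*+\varepsilon$, where $\varepsilon\sim N(0,\sigma^2I_n)$ is independent of $\mathbf X$, $\sigma>0$, and $\beta^*$ has at most $s\ge1$ nonzero entries. The matrix $\Omega$ is unknown and need not be sparse.

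**Corollary 3.1.** Let $\Omega$ be $K$-walk-summable and let $n\ge12C_0K^2s\ell$. With probability at least $1-\delta$, pair search uses $O(np^2\log(2+\|\mathbf Y\|_n/\sigma))$ arithmetic operations and satisfies
$$
|\hat S\cup S^*|\le116K^2s,\qquad
\|\hat\beta-\beta^*\|_\Sigma^2\le84C_0K^2\,\frac{\sigma^2s\log(p/\delta)}{n}. \tag{3.2}
$$
On the same event, $\hat S=S^*$ provided that
$$
\beta_j^{*2}>336C_0K^3\,\frac{\sigma^2\Omega_{jj}\log(p/\delta)}{n}\qquad\text{for all }j\in S^*. \tag{3.3}
$$

The proof is in Appendix B. Take $K$ and $\delta$ fixed, and $s\le p^{1-c}$ for a fixed $c>0$. Then (3.2) is the minimax rate, since it cannot be improved even for $\Sigma=I$ (see Verzelen, 2012). The procedure uses neither $s$ nor $\sigma$.

### 3.2 Graphical Models

For each $i$, apply pair search with response $\mathbf X_i$ and with the other columns as predictors. Denote the outputs by $\hat S_i$ and $\hat\beta^{(i)}$, where we set $\hat\beta^{(i)}_i=0$. Let $\hat E=\{\{i,j\}:j\in\hat S_i\}$. The following is our main result.

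**Theorem 3.2 (Optimal Graph Recovery).** Let $\Omega$ be walk-summable and $\kappa$-nondegenerate. If
$$
n\ge C\kappa^{-2}\log(p/\delta),
$$
then, with probability at least $1-\delta$, we have $\hat E=E$ and the computation takes $O(np^3)$ arithmetic operations. For a $K$-walk-summable, $\kappa$-nondegenerate model of degree at most $d$, the same holds if $n\ge C(K^3\kappa^{-2}+K^2d)\log(p/\delta)$.

The matching lower bound is essentially that of Wang, Wainwright and Ramchandran (2010). We record a version that includes the dependence on $\delta$.

**Proposition 3.3.** Let $\kappa\le1/2$. Suppose that an estimator recovers $E$ with probability at least $1-\delta$ in every attractive, $\kappa$-nondegenerate model with at most one edge. Then $n\ge\frac14\kappa^{-2}\log(p/\delta)$.

Thus, for $\kappa\le1/2$, the sample complexity of both the attractive and the walk-summable class is $\Theta(\kappa^{-2}\log(p/\delta))$, with or without a polynomial time constraint. Both proofs are in Appendix C.1.

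### 3.3 Confidence Intervals

We now drop the nondegeneracy condition. Define a pilot estimator of $\Omega$ column by column:
$$
\hat u_i=e_i-\hat\beta^{(i)},\qquad \hat\sigma_i^2=\hat u_i^T\Sigma_n\hat u_i,\qquad\hat\Omega_{*i}=\hat u_i/\hat\sigma_i^2 .
$$
The column $\Omega_{*j}$ has the estimating equation $\Sigma_nb-e_j=0$. Following Neykov et al. (2015), we project it on $\hat\Omega_{*i}$ and solve for $b_i$, holding the other coordinates at those of $\hat\Omega_{*j}$. Least squares residuals are orthogonal to fitted values, so $\hat\Omega_{*i}^T\Sigma_ne_i=1$. The root is therefore
$$
\tilde\Omega_{ij}=\hat\Omega_{ij}+\hat\Omega_{ji}-\hat\Omega_{*i}^T\Sigma_n\hat\Omega_{*j}. \tag{3.4}
$$
In particular $\tilde\Omega_{ii}=\hat\sigma_i^{-2}$. Put $W_{ij}=\Omega_{*i}^T(\Sigma_n-\Sigma)\Omega_{*j}$.

**Corollary 3.4.** Let $\Omega$ be $K$-walk-summable with degree at most $d$, and let $n\ge CK^2d\ell$. With probability at least $1-\delta$, for all $i$ and $j$,
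$$
|\tilde\Omega_{ij}-\Omega_{ij}+W_{ij}|\le CK^2\sqrt{\Omega_{ii}\Omega_{jj}}\ \frac{d\ell}{n}. \tag{3.5}
$$
If $p\to\infty$, $\delta=1/p$ and $K^2d\log p=o(\sqrt n)$, then, uniformly over these models and over $i,j$,
$$
\frac{\sqrt n\,(\tilde\Omega_{ij}-\Omega_{ij})}{(\tilde\Omega_{ii}\tilde\Omega_{jj}+\tilde\Omega_{ij}^2)^{1/2}}\ \rightsquigarrow\ N(0,1).
$$

For $K=1$, the sparsity requirement is the one under which Ren et al. (2015) obtain normality for matrices with bounded spectrum. Here the spectrum is unrestricted. The proof is in Appendix C.2.

### 3.4 The Exact Threshold

Expansion (3.5) is precise enough to determine the constant. Define
$$
\tilde E=\Big\{\{i,j\}:\ i\ne j,\ |\tilde\Omega_{ij}|\ge\frac{2\kappa}{2+\sqrt2}\,(\tilde\Omega_{ii}\tilde\Omega_{jj})^{1/2}\Big\},
$$
using $K=1$ and $\delta=1/p$ in (3.1). Unlike $\hat E$, this estimator uses $\kappa$. Let $\mathcal G(p,d,\kappa)$ be the class of walk-summable, $\kappa$-nondegenerate precision matrices of degree at most $d$.

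**Theorem 3.5 (Sharp Threshold).** Let $p\to\infty$, $d\kappa\to0$ and $\log d=o(\log p)$. Put $n^*=(2+\sqrt2)^2\kappa^{-2}\log p$, and fix $\eta\in(0,1)$.

(a) If $n\ge(1+\eta)n^*$, then $\sup_{\Omega\in\mathcal G(p,d,\kappa)}\mathbb P_\Omega(\tilde E\ne E)\to0$.

(b) If $n\le(1-\eta)n^*$, then every sequence of estimators $\check E$ satisfies $\sup_{\Omega\in\mathcal G(p,d,\kappa)}\mathbb P_\Omega(\check E\ne E)\to1$.

The constant has the form familiar from exact selection of normal means (Butucea et al., 2018), here with about $p^2$ null and $p$ nonnull coordinates. The proof is in Appendix C.3.

## 4 Discussion

For walk-summable Gaussian graphical models, polynomial running time costs at most a constant factor in sample size. In the regime of Theorem 3.5 it costs nothing to first order. The structural reason is that factor width two is preserved under both conditioning and marginalization. Our proof of the second property is specific to width two, and the results do not cover arbitrary sparse precision matrices.

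We do not determine the exact constant when $d$ is of order $1/\kappa$ or larger, or when $d$ is a power of $p$. Theorem 3.2 gives the correct order in these cases. We have not optimized $C_0$ or the powers of $K$, and (3.1) is not meant as a practical tuning rule.

## Appendix A. Proofs of the General Theory

The facts in the first lemma are known; see Boman et al. (2005) and Kelner et al. (2020). We include short proofs.

**Lemma A.1.**

(i) If $\Omega$ is walk-summable, then $\Omega\in\mathcal W$ and $\sum_{j\ne i}\Omega_{ij}^2/(\Omega_{ii}\Omega_{jj})<1$ for every $i$.

(ii) If $\Omega$ is $K$-walk-summable, then so are $\Omega_{AA}$ and $((\Omega^{-1})_{AA})^{-1}$ for every nonempty $A$.

(iii) If $\Omega$ is $K$-walk-summable, then $\Omega\preceq2K\operatorname{diag}(\Omega)$.

*Proof.* (i) Rescale so that $\Omega_{ii}=1$. Let $N$ have entries $|\Omega_{ij}|$ off the diagonal and zeros on it. Since $I-N\succ0$ and $N$ is symmetric with nonnegative entries, its operator norm is less than one. This gives the bound on the rows.

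The vector $u=\sum_{k\ge0}N^k\mathbf 1$ is positive and satisfies $(I-N)u=\mathbf 1$. Comparing coefficients gives
$$
x^T\Omega x=\sum_{i<j}|\Omega_{ij}|u_iu_j\Big(\frac{x_i}{u_i}+\operatorname{sign}(\Omega_{ij})\frac{x_j}{u_j}\Big)^2+\sum_i\frac{x_i^2}{u_i}.
$$
Hence $\Omega\in\mathcal W$.

(ii) Both operations preserve $\preceq$ and commute with multiplication by positive scalars. It is therefore enough to show that they preserve $\mathcal W$. For the first, restrict each $b_e$ to $A$.

The second operation minimizes the quadratic form over the coordinates outside $A$, which can be done one coordinate at a time. Write the squares that involve $x_r$ as $(a_ex_r+f_e)^2$, where each $f_e$ is a linear form in at most one other coordinate. By Lagrange's identity,
$$
\min_{x_r}\sum_e(a_ex_r+f_e)^2=\sum_ef_e^2-\frac{(\sum_ea_ef_e)^2}{\sum_ea_e^2}=\frac{\sum_{e<e'}(a_ef_{e'}-a_{e'}f_e)^2}{\sum_ea_e^2}.
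$$
Each square on the right involves at most two coordinates.

(iii) If $b$ has at most two nonzero entries, then $bb^T\preceq2\operatorname{diag}(bb^T)$. With $L$ as in (1.2), it follows that $\Omega\preceq KL\preceq2K\operatorname{diag}(L)\preceq2K\operatorname{diag}(\Omega)$. ∎

*Proof of Proposition 2.2.* Put $A=S\cup T$, $\mathbf Z=(I-P_S)\mathbf X_T$, $\Gamma=\mathbf Z^T\mathbf Z/n$ and $g=\mathbf Z^T\mathbf Y/n$. Block inversion gives $\Gamma^{-1}=H^A_{TT}$, and (2.1) gives $Q(T\mid S)=g^T\Gamma^{-1}g$. By Lemma A.1(ii), there is $L=\sum_eb_eb_e^T\in\mathcal W$ with $L\preceq\Gamma^{-1}\preceq ML$.

Let $q$ be the maximum in the statement, and let $B_e=\operatorname{supp}(b_e)$. The vector $\mathbf Zb_e$ lies in the range of $P_{S\cup B_e}-P_S$. By the Cauchy–Schwarz inequality,
$$
(b_e^Tg)^2=\langle\mathbf Zb_e,(P_{S\cup B_e}-P_S)\mathbf Y\rangle_n^2\le q\,b_e^T\Gamma b_e .
$$
Therefore
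$$
g^T\Gamma^{-1}g\le M\sum_e(b_e^Tg)^2\le Mq\operatorname{tr}(\Gamma L)\le Mq|T|. \qquad∎
$$

*Proof of Proposition 2.3.* Put $F=S\setminus S'$ and $T=S'\setminus S$. We may assume that $F\neq\emptyset$. Let $D=\operatorname{diag}(H^A)$. Lemma A.1(iii) gives
$$
H^A\preceq2MD,\qquad\text{and hence}\qquad(\Sigma_n)_{AA}\succeq(2M)^{-1}D^{-1}. \tag{A.1}
$$

By block inversion, $H^A_{SS}=H^S+J$, where $J=H^A_{ST}(H^A_{TT})^{-1}H^A_{TS}$, and $J=0$ if $T=\emptyset$. The matrix $J$ has rank at most $|T|$ and satisfies $0\preceq J\preceq H^A_{SS}\preceq2MD_{SS}$. Taking the trace of $D_{SS}^{-1/2}JD_{SS}^{-1/2}$ gives
$$
\sum_{j\in S}J_{jj}/D_{jj}\le2M|T|. \tag{A.2}
$$

Let $b$ and $b'$ be the least squares coefficients on $S$ and $S'$, extended by zeros. The usual deletion formula is $R(S\setminus\{j\})-R(S)=b_j^2/H^S_{jj}$. Hence $H^S_{jj}\le b_j^2/\mu$ for $j\in F$. Since $b'$ vanishes on $F$, (A.1) yields
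$$
\sum_{j\in F}\frac{H^S_{jj}}{D_{jj}}\le\frac1\mu\sum_{j\in A}\frac{(b_j-b_j')^2}{D_{jj}}\le\frac{2M}{\mu}\|(P_S-P_{S'})\mathbf Y\|_n^2. \tag{A.3}
$$
Because $P_S-P_{S'}=(P_A-P_{S'})-(P_A-P_S)$, the last squared norm is at most $2[R(S)-R(A)]+2[R(S')-R(A)]$.

Finally, $1=(J_{jj}+H^S_{jj})/D_{jj}$ for every $j\in F$. Sum this identity over $F$ and apply (A.2) and (A.3). ∎

*Proof of Theorem 2.6.* For a set $S$, write
$$
A=S\cup S^*,\qquad F=S\setminus S^*,\qquad T=S^*\setminus S,\qquad x=R(S)-R(A).
$$

*Step 1: sets from which no deletion is possible.* Suppose that $|A|\le m$ and that step 1 of the search deletes nothing from $S$. By (2.2), $R(S)\ge R(A)\ge\sigma^2/2$. By (2.3),
$$
R(S^*)-R(A)=\|(P_A-P_{S^*})\varepsilon\|_n^2\le\nu\sigma^2|F|.
$$
Proposition 2.3 with $S'=S^*$ and $\mu=\lambda R(S)$ gives
$$
|F|\le2M|T|+\frac{4Mx}{\lambda R(S)}+\frac{8M\nu}{\lambda}|F| .
$$
The last term is at most $|F|/2$, so
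$$
|F|\le4M|T|+\frac{8Mx}{\lambda R(S)}. \tag{A.4}
$$

*Step 2: every visited set has $|A|\le m$.* This holds initially, because $s\le1/(6\lambda)\le m$. Deletions preserve it. An addition is made only from a set covered by Step 1. Using (A.4), $x\le R(S)$ and $\lambda\le1/(6Ms)$, the size of $A$ after the addition is at most
$$
s+4Ms+\frac{8M}{\lambda}+2\le\frac{5}{6\lambda}+\frac{8M}{\lambda}+\frac1{3\lambda}\le\frac{10M}{\lambda}\le m .
$$

*Step 3: termination.* Let $\Phi(S)=\log R(S)+\frac54\lambda|S|$. A deletion changes $\Phi$ by at most $\log(1+\lambda)-\frac54\lambda\le-\lambda/4$. An addition changes it by at most $\log(1-3\lambda)+\frac52\lambda\le-\lambda/2$. After the first move, $\Phi\le\log R_1+\frac52\lambda$. By Step 2 and (2.2), $\Phi\ge\log(\sigma^2/2)$ throughout. This proves the bound on the number of moves. The bound also holds if no move is made, since $s+2\le m$ implies $R_1\ge\sigma^2/2$.

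*Step 4: the final set.* From now on $S=\hat S$. The stopping rule and Proposition 2.2 give
$$
x\le3M\lambda|T|R(S), \tag{A.5}
$$
which is trivially true when $T=\emptyset$. The right side is at most $R(S)/2$. Hence $R(S)\le2R(A)\le4\sigma^2$. From (A.4) and (A.5) we obtain
$$
|F|\le28M^2|T|,\qquad x\le12M\lambda\sigma^2|T|. \tag{A.6}
$$
Thus $|A|\le29M^2s$, which completes the proof of (a).

*Step 5: prediction.* The second bound in (2.3), applied to the empty set, gives $\|P_{S^*}\varepsilon\|_n^2\le\nu\sigma^2|S^*|$. Adding the first bound,
$$
\|P_A\varepsilon\|_n^2\le\nu\sigma^2|A|\le2M\lambda s\sigma^2 .
$$
Since $\mathbf X(\hat\beta-\beta^*)=P_A\varepsilon-(P_A-P_S)\mathbf Y$, its squared norm is at most $2\|P_A\varepsilon\|_n^2+2x\le28M\lambda s\sigma^2$. This is (b).

*Step 6: selection.* Suppose that $T\ne\emptyset$. We have
$$
(I-P_S)\mathbf X_T\beta^*_T=(P_A-P_S)\mathbf Y-(P_A-P_S)\varepsilon .
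$$
By (2.3) and (A.6), the squared norm of this vector is at most
$$
2x+2\nu\sigma^2(|F|+|T|)\le28M\lambda\sigma^2|T| .
$$
On the other hand, by Lemma A.1(iii) and the hypothesis of (c), the same squared norm equals
$$
(\beta_T^*)^T(H^A_{TT})^{-1}\beta_T^*\ge\frac1{2M}\sum_{j\in T}\frac{\beta_j^{*2}}{H^A_{jj}}>28M\lambda\sigma^2|T|.
$$
This is a contradiction. Hence $T=\emptyset$, and (A.6) gives $F=\emptyset$. ∎

## Appendix B. Proofs for the Linear Model

From now on we set
$$
m=\frac{n}{1024\,\ell},\qquad M=2K,\qquad\nu=\frac{13\,\ell}{n}.
$$

*Proof of Corollary 3.1.* We work on the events of Lemmas B.1 and B.2 below, which hold together with probability at least $1-\delta$.

For $|A|\le m$, Lemma B.1 gives
$$
\tfrac34(\Sigma_{AA})^{-1}\preceq H^A\preceq\tfrac32(\Sigma_{AA})^{-1}\preceq\tfrac32\Omega_{AA}. \tag{B.1}
$$
The last inequality holds because $(\Sigma_{AA})^{-1}$ is a Schur complement of $\Omega$. By Lemma A.1(ii), $(\Sigma_{AA})^{-1}$ is $K$-walk-summable. Thus Assumption 2.1 holds with $M=2K$.

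Lemma B.2 gives Assumption 2.4. For Assumption 2.5, note that $10M/m=\lambda\ge16M\nu$, and that $\lambda\le1/(6Ms)$ is the assumed bound on $n$.

Theorem 2.6 now applies. Since $|\hat S\cup S^*|\le m$, Lemma B.1 and part (b) give
$$
\|\hat\beta-\beta^*\|_\Sigma^2\le\tfrac32\cdot28M\lambda s\sigma^2=84K\lambda s\sigma^2 .
$$
Together with part (a), this proves (3.2). By (B.1), $56M^2\lambda H^A_{jj}\le336K^2\lambda\Omega_{jj}$, so (3.3) implies the hypothesis of part (c). The operation count follows from part (a), $R_1\le\|\mathbf Y\|_n^2$ and $\lambda^{-1}\le n$. ∎

**Lemma B.1.** With probability at least $1-\delta/2$, the following holds for every $A$ with $1\le|A|\le m$ and all $u,u'$ supported on $A$:
$$
|u^T(\Sigma_n-\Sigma)u'|\le9\sqrt{|A|\ell/n}\ \|u\|_\Sigma\|u'\|_\Sigma .
$$
In particular, $\frac23\Sigma_{AA}\preceq(\Sigma_n)_{AA}\preceq\frac43\Sigma_{AA}$.

*Proof.* Let $a=|A|$. The matrix $\mathbf X_A\Sigma_{AA}^{-1/2}$ has independent standard normal entries. With probability at least $1-2e^{-t^2/2}$, all its singular values lie within $\sqrt a+t$ of $\sqrt n$ (Vershynin, 2010, Corollary 5.35). Take $t=\sqrt{6a\ell}$. The total failure probability is at most $\sum_{a\ge1}2p^a(\delta/p)^{3a}\le\delta/2$.

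Outside this event, the singular values divided by $\sqrt n$ are within $h=4\sqrt{a\ell/n}\le1/8$ of one. Their squares are within $2h+h^2\le9\sqrt{a\ell/n}<1/3$ of one. ∎

**Lemma B.2.** Consider a design with at most $p$ columns, and let $\varepsilon\sim N(0,\sigma^2I_n)$ be independent of it. If $n\ge256\ell$, then Assumption 2.4 holds with probability at least $1-\delta/(2p)$.

*Proof.* Condition on the design. Lemma 1 of Laurent and Massart (2000) states that
$$
\mathbb P(\chi_a^2\ge a+2\sqrt{at}+2t)\le e^{-t},\qquad\mathbb P(\chi^2_a\le a-2\sqrt{at})\le e^{-t}. \tag{B.2}
$$
Take $t=4a\ell$. For a fixed orthogonal projection $P$ of rank at most $a$, we get $\|P\varepsilon\|_n^2\le\nu\sigma^2a$ except with probability $(\delta/p)^{4a}$.

There are at most $p^a$ sets $A\supseteq S^*$ with $|A\setminus S^*|=a$, and at most $p^a$ sets $S$ with $|S\triangle S^*|=a$. In each case the projection in (2.3) has rank at most $a$, and it vanishes when $a=0$. Hence (2.3) fails with probability at most $2\sum_{a\ge1}(\delta^4/p^3)^a\le4\delta^4/p^3$.

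Applying (B.2) with $a=n$ and $t=n/64$ gives $\frac34\sigma^2\le\|\varepsilon\|_n^2\le2\sigma^2$, except with probability $2e^{-n/64}\le2(\delta/p)^4$. Let $A\supseteq S^*$ with $|A|\le m$. As in Step 5 above, (2.3) implies $\|P_A\varepsilon\|_n^2\le\nu m\sigma^2\le\sigma^2/4$. Since $R(A)=\|\varepsilon\|_n^2-\|P_A\varepsilon\|_n^2$, (2.2) follows. The total failure probability is at most $6\delta^4/p^3\le\delta/(2p)$. ∎

## Appendix C. Proofs for Graphical Models

Rescaling the columns of $\mathbf X$ does not change the sets $\hat S_i$. It transforms $\tilde\Omega$ and $W$ in the same way as $\Omega$, and it preserves (1.1) and (1.2). In all upper bounds we therefore assume that $\Omega_{ii}=1$ for every $i$.

The regression of $\mathbf X_i$ on the other columns then has coefficients $-\Omega_{ij}$. Its noise is $\mathbf X\Omega_{*i}\sim N(0,I_n)$, which is independent of those columns. Let $\mathcal E$ be the intersection of the event of Lemma B.1 with the events of Lemma B.2 for these $p$ regressions. If $n\ge12C_0K^2d\ell$, then $\mathbb P(\mathcal E)\ge1-\delta$. On $\mathcal E$, the proof of Corollary 3.1 applies to all $p$ regressions at once, with $s=d$ and $\sigma=1$.

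### C.1 Graph Recovery

*Proof of Theorem 3.2.* We first prove the statement for general $K$. Take $C\ge337C_0$ and work on $\mathcal E$. Every nonzero coefficient has square at least $\kappa^2>336C_0K^3\ell/n$. By (B.1) and Theorem 2.6(c), each $\hat S_i$ is the neighborhood of $i$. Hence $\hat E=E$.

To bound the running time, fix $i$ and let $V=\min_{j\ne i}\operatorname{Var}(X_i\mid X_j)$. Take $L=\sum_eb_eb_e^T$ as in (1.2). Each $b_e$ has at most two nonzero entries, so $b_e^T\Sigma b_e\ge(b_e)_i^2V$. Summing over $e$,
$$
p\ge\operatorname{tr}(\Sigma L)\ge VL_{ii}\ge V/K .
$$
By Lemma B.1, $R_1\le\frac43V\le\frac43Kp$. Theorem 2.6(a) then bounds the number of moves by $11+4\lambda^{-1}\log(3Kp)=O(n)$. Each move costs $O(p^2)$ and there are $p$ regressions, so the total is $O(np^3)$.

If $\Omega$ is walk-summable, Lemma A.1(i) allows us to take $K=1$ and $d=\lfloor\kappa^{-2}\rfloor$. The first statement follows after doubling $C$. ∎

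*Proof of Proposition 3.3.* Let $\mathbb P_0$ be the law of the sample when $\Sigma=I$. For $f=\{i,j\}$, let $\mathbb P_f$ be its law when $\Sigma=I+\kappa(e_ie_j^T+e_je_i^T)$. The latter model is attractive and $\kappa$-nondegenerate, with edge set $\{f\}$. Moreover,
$$
\mathrm{KL}(\mathbb P_f\,\|\,\mathbb P_0)=-\tfrac n2\log(1-\kappa^2)\le n\kappa^2 .
$$
Let $\check E$ be the estimator. The $\binom p2\ge p$ events $\{\check E=\{f\}\}$ are disjoint, and their total probability under $\mathbb P_0$ is at most $\delta$. So one of them has probability at most $\delta/p$ under $\mathbb P_0$, while it has probability at least $3/4$ under $\mathbb P_f$. The data processing inequality gives $n\kappa^2\ge\frac34\ell-\log2\ge\frac14\ell$. ∎

### C.2 Confidence Intervals

*Proof of Corollary 3.4.* Put $r=K^2d\ell/n$. We may take $r$ below any fixed absolute constant by enlarging $C$. Work on $\mathcal E$.

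Let $A_i$ consist of $i$, its neighbors and $\hat S_i$. By (3.2), $|A_i\cup A_j|\le234K^2d\le m$. Lemma B.1 therefore gives
$$
|u^T(\Sigma_n-\Sigma)u'|=O(\sqrt r)\,\|u\|_\Sigma\|u'\|_\Sigma \tag{C.1}
$$
for all $u,u'$ supported on $A_i\cup A_j$.

We have $\|\Omega_{*i}\|_\Sigma=1$, and (3.2) gives $\|\hat u_i-\Omega_{*i}\|_\Sigma=O(\sqrt r)$. By (C.1), $\hat\sigma_i^2=1+O(\sqrt r)$. Thus the vector $\Delta_i=\hat\Omega_{*i}-\Omega_{*i}$ is supported on $A_i$ and satisfies $\|\Delta_i\|_\Sigma=O(\sqrt r)$.

Since $\Sigma\Omega_{*i}=e_i$,
$$
\hat\Omega_{ij}+\hat\Omega_{ji}=2\Omega_{ij}+\Omega_{*i}^T\Sigma\Delta_j+\Delta_i^T\Sigma\Omega_{*j}.
$$
Substituting into (3.4) gives
$$
\tilde\Omega_{ij}-\Omega_{ij}+W_{ij}=-\Omega_{*i}^T(\Sigma_n-\Sigma)\Delta_j-\Delta_i^T(\Sigma_n-\Sigma)\Omega_{*j}-\Delta_i^T\Sigma_n\Delta_j .
$$
By (C.1) and the Cauchy–Schwarz inequality, each term on the right is $O(r)$. This proves (3.5).

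Let $U=\Omega X\sim N(0,\Omega)$. Then $W_{ij}$ is the average of $n$ independent copies of $U_iU_j-\Omega_{ij}$. This variable has mean zero, variance $1+\Omega_{ij}^2\in[1,2]$, and a third absolute moment bounded by an absolute constant. By the Berry–Esseen theorem, $\sqrt n\,W_{ij}/(1+\Omega_{ij}^2)^{1/2}$ is asymptotically standard normal, uniformly over the class.

Under the stated scaling, $\sqrt n\,r\to0$. Expansion (3.5) also shows that $\tilde\Omega_{ii}$, $\tilde\Omega_{jj}$ and $\tilde\Omega_{ij}$ are uniformly consistent. Slutsky's theorem completes the proof. ∎

### C.3 The Exact Threshold

**Lemma C.1.** Let $\Omega$ have unit diagonal. For all $i,j$ and $t>0$,
$$
\mathbb P(|W_{ij}|\ge t)\le2\exp\Big(-\frac{nt^2}{2(1+\Omega_{ij}^2)+4t}\Big).
$$

*Proof.* Put $\theta=\Omega_{ij}$. The product $U_iU_j$ has the law of $\frac{1+\theta}2g_1^2-\frac{1-\theta}2g_2^2$, where $g_1,g_2$ are independent standard normal variables. For $|u|<1/2$ we have $\log\mathbb Ee^{u(g_1^2-1)}\le u^2/(1-2|u|)$. Hence, for $|z|<1/2$,
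$$
\log\mathbb Ee^{z(U_iU_j-\theta)}\le\frac{(1+\theta^2)z^2}{2(1-2|z|)} .
$$
Apply Chernoff's bound with $|z|=t/(1+\theta^2+2t)$. ∎

*Proof of Theorem 3.5(a).* We have $\kappa\to0$ and $d\ell/n\le d\kappa^2=o(\kappa)$. By Corollary 3.4, with probability tending to one,
$$
\max_{i,j}|\tilde\Omega_{ij}-\Omega_{ij}+W_{ij}|=o(\kappa). \tag{C.2}
$$
Lemma C.1 gives $\mathbb P(\max_i|W_{ii}|\ge\kappa)\le2pe^{-n\kappa^2/8}\to0$, since $(2+\sqrt2)^2>8$. So, with probability tending to one, $\tilde\Omega_{ii}=1+o(1)$ uniformly in $i$.

Put $a_0=2/(2+\sqrt2)$ and $a_1=1-a_0=\sqrt2/(2+\sqrt2)$. Choose $\gamma\in(0,1)$ such that $c:=\gamma^2(1+\eta)>1$.

For a non-edge, Lemma C.1 gives
$$
\mathbb P(|W_{ij}|\ge\gamma a_0\kappa)\le2p^{-2c+o(1)} .
$$
For an edge with $\theta=|\Omega_{ij}|\ge\kappa$, take $t=\gamma a_1\theta$. The ratio $t^2/\{2(1+\theta^2)+4t\}$ increases with $\theta$, so it is at least its value at $\theta=\kappa$. Therefore
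$$
\mathbb P(|W_{ij}|\ge\gamma a_1\theta)\le2p^{-c+o(1)} .
$$
There are at most $p^2$ non-edges and at most $pd=p^{1+o(1)}$ edges. With probability tending to one, none of these events occurs.

By (C.2), every non-edge then has $|\tilde\Omega_{ij}|\le(\gamma a_0+o(1))\kappa$, and every edge has $|\tilde\Omega_{ij}|\ge(1-\gamma a_1-o(1))\kappa$. The threshold defining $\tilde E$ is $(a_0+o(1))\kappa$, and $\gamma a_0<a_0<1-\gamma a_1$. Hence $\tilde E=E$. All bounds are uniform over $\mathcal G(p,d,\kappa)$. ∎

*Proof of Theorem 3.5(b).* An estimator may discard samples, so we can assume that $n=\lfloor(1-\eta)n^*\rfloor$. Then $\log p=o(n)$.

Draw $E$ uniformly from the matchings with $\lfloor p/4\rfloor$ edges. Set $\Omega_{ii}=1$, $\Omega_{ij}=-\kappa$ on $E$, and $\Omega_{ij}=0$ elsewhere. These models are attractive and belong to $\mathcal G(p,d,\kappa)$. They all have the same determinant, so the likelihood is proportional to
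$$
\exp\Big(\kappa\sum_{\{i,j\}\in E}\mathbf X_i^T\mathbf X_j\Big).
$$
The Bayes rule maximizes this expression. It suffices to show that, with probability tending to one, the true matching is not a maximizer.

Fix the true matching. Every coordinate has variance $1+o(1)$, so (B.2) gives $\|\mathbf X_i\|_2^2=n(1+o_P(1))$ uniformly in $i$.

For an edge $\{i,j\}$ with $i<j$, we can write $\mathbf X_j=\kappa\mathbf X_i+g$, where $g\sim N(0,I_n)$ is independent of $\mathbf X_i$. Thus
$$
\mathbf X_i^T\mathbf X_j=\kappa\|\mathbf X_i\|_2^2+\|\mathbf X_i\|_2\,\zeta_{ij},
$$
where the $\zeta_{ij}$ are independent standard normal variables. Their minimum is $-(1+o_P(1))\sqrt{2\log p}$. So some true edge satisfies
$$
\mathbf X_i^T\mathbf X_j\le(b+o_P(1))\sqrt{n\log p},\qquad b=\sqrt{1-\eta}\,(2+\sqrt2)-\sqrt2<2. \tag{C.3}
$$

At least $p/2$ vertices are unmatched, and their columns are independent standard normal vectors. We use the standard argument for the largest sample correlation (see Cai and Jiang, 2012). By rotation invariance, the cosines of the angles between these columns are pairwise independent. Each has density $c_n(1-t^2)^{(n-3)/2}$ on $[-1,1]$, where $c_n\sim\sqrt{n/(2\pi)}$.

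Fix $a$ with $\max(b,0)<a<2$, and put $t_0=a\sqrt{\log p/n}$, which tends to zero. Integrating the density over $[t_0,t_0+n^{-1/2}]$ shows that a given cosine exceeds $t_0$ with probability at least $p^{-a^2/2-o(1)}$. The number of cosines exceeding $t_0$ therefore has mean tending to infinity. By pairwise independence, its variance is at most its mean. By Chebyshev's inequality, with probability tending to one, two unmatched vertices $k,l$ satisfy
$$
\mathbf X_k^T\mathbf X_l\ge(a-o_P(1))\sqrt{n\log p}.
$$
Replacing the edge in (C.3) by $\{k,l\}$ gives a matching of the same size with strictly larger likelihood. The Bayes error therefore tends to one, and so does the worst-case error of every estimator. ∎
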